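\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fock}{{\mathcal F}}
\newcommand{\Lat}{{\mathcal L}}
\newcommand{\Par}{{\mathcal P}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_\ell}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\br}{\operatorname{bar}}

\begin{document}
\title[Beyond the Rouquier blocks]{Decomposition matrices for a positive
proportion of the blocks of Hecke algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for the decomposition matrices of a large family of
blocks of Hecke algebras and $q$-Schur algebras at a complex $\ell$-th root of
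unity. In weight $w$ the family contains $\lceil w/2\rceil^{\ell-1}$ Scopes
classes, a proportion of all classes which stays bounded away from zero as
$w\to\infty$. The formula of Leclerc--Miyachi and Chuang--Tan for the Rouquier
blocks is the case of one of these classes.

We also show that an explicit family of the new columns is unchanged in
characteristic $p$. This gives decomposition numbers of symmetric groups in
blocks of arbitrary weight.

The proofs use only the Fock space and symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Our subject is the decomposition matrix of the Hecke algebra of the symmetric
group, with parameter $q$ of quantum characteristic $\ell$, over a field of
characteristic $p\ge0$.

Grojnowski \cite{G} showed that the indecomposable projective modules of these
algebras form a basis of the basic representation of $\slh$, the
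{\it $p$-canonical basis}, and that its crystal does not depend on $p$. When
$p=0$ it is the canonical basis, as conjectured in \cite{LLT} and proved by
Ariki \cite{A}. The decomposition numbers are the coordinates of this basis in
the Fock space, and one would like to write them down.

Even for $p=0$, what one has in general is a recursion. The matrices are
understood for blocks of very small weight \cite{R,F}, and there are formulas
for various special columns \cite{T,CMT,HT}. In large weight, as far as we know,
the whole matrix of a block has been found only for the Rouquier blocks. There
it is given by Littlewood--Richardson coefficients \cite{LM,CT}. These blocks
form a single class under Scopes equivalence \cite{S,W}, whereas in weight $w$
there are $\frac1\ell\binom{\ell w}{\ell-1}$ classes \cite{R}.

A block has $\ell-1$ {\it gaps}, which record how far apart the runners of its
core are on the abacus. It is a Rouquier block if every gap is at least $w-1$.
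We call it {\it wide} if every gap is at least $(w-1)/2$. The wide blocks make
up $\lceil w/2\rceil^{\ell-1}$ Scopes classes, and so their share of all classes
tends to $(\ell-1)!/(2^{\ell-1}\ell^{\ell-2})$ as $w\to\infty$.

Our main result, theorem \ref{thm-main}, is a closed formula for every canonical
basis vector of every wide block. Theorem \ref{thm-numbers} is the resulting
formula for the decomposition numbers. The vectors are of two kinds. One of the
first kind comes from a vector of the Rouquier block, and is corrected by the
Schur functions $s_{(a,b,\alpha)}$ got by putting two integers in front of a
component $\alpha$ of its label. One of the second kind comes from a Rouquier
block of smaller weight.

To prove this we travel from a Rouquier block to the given one by reflections in
the affine Weyl group. Each reflection needs a correction term to restore bar
invariance, and each correction feeds into all the later ones. We show that the
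effect of one correction on another is multiplication by a coefficient of
$Y(u/v)/Y(vu)$, where $Y$ is the generating series of the elementary symmetric
functions in a suitable alphabet. As this is a series divided by its conjugate,
the whole recursion can be solved at once.

The reflections are Lusztig's braid operators, the shadows of the equivalences
of \cite{CR}. The operator of proposition \ref{prop-vertex} is a form of the
vertex operator of Frenkel and Jing \cite{FJ}, and its appearance is to be
expected from \cite{B} and \cite{CL}. We derive it directly on the abacus, which
spares us a comparison of conventions.

Finally, in theorem \ref{thm-p} we show that the vectors of the second kind
belong to the $p$-canonical basis whenever the smaller Rouquier block has weight
less than $p$ (and the label is $\ell$-regular). The weight $w$ itself is
unrestricted, and the symmetric groups are included.

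This is a partial answer to the problem we began with. We do not treat blocks
with a gap below $(w-1)/2$. In characteristic $p$ our formula for the vectors of
the first kind is proved only as a lower bound. We do not know whether it is
exact for all $p>w$; James's conjecture predicts this, but that conjecture is
false in general \cite{Wi,Sp}.

\section{Notation}
\label{sec-notation}

Fix an integer $\ell\ge2$ and an indeterminate $v$. We write $\alpha'$ for the
conjugate of a partition $\alpha$, so $\alpha'_1$ is its number of parts.

\subsection{The abacus}
A {\it bead set} of charge $c\in\Z$ and shape $\alpha$ is a set of the form
$\{\alpha_j-j+c\mid j\ge1\}$.

\begin{lemma}
\label{lem-beads}
Let $A$, $B$ be bead sets of charges $c+m$, $c$ and shapes $\alpha$, $\beta$,
where $m\ge0$. Put $k=|B\setminus A|$. Then $|A\setminus B|=m+k$, and the shapes
of $A\cup B$ and $A\cap B$ have total size
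$$|\alpha|+|\beta|-k(m+k).$$
In particular $B\subseteq A$ if $|\alpha|+|\beta|\le m$. Further, if $k>0$ then
$\alpha'_1+\beta_1\ge m+1$.
\end{lemma}
\begin{proof}
Take $c=0$. The charges of $A\cup B$ and $A\cap B$ are $m+k$ and $-k$. For a
bead set of charge $d$ and shape $\gamma$, the sum of its non-negative elements
minus the sum of the negative integers it omits is $|\gamma|+d(d-1)/2$. The
total of this quantity is the same for $A,B$ as for $A\cup B,A\cap B$, which
gives the formula. For the last statement, an element of $B\setminus A$ is at
most $\beta_1-1$ and at least $m-\alpha'_1$.
\end{proof}

Identify a partition $\lambda$ with its bead set of charge $0$. The residue
classes modulo $\ell$ are the {\it runners}. The bead set of $\lambda$ can be
written uniquely as
$$\{\kappa_r+\ell(\lambda^r_j-j)\mid 1\le r\le\ell,\ j\ge1\},$$
where $\kappa_1>\dots>\kappa_\ell$ lie on different runners and
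$\lambda^1,\dots,\lambda^\ell$ are partitions. We call the runner of $\kappa_r$
runner $r$. The {\it fronts} $\kappa_r$ encode the $\ell$-core of $\lambda$, and
$\sum|\lambda^r|$ is its weight. A {\it block} is the set of all partitions with
given fronts and weight. Once a block is specified we identify $\lambda$ with
the tuple $(\lambda^1|\cdots|\lambda^\ell)$. The {\it size} of a tuple is
$\sum|\lambda^r|$.

The {\it gaps} of the block are
$$g_r=\lfloor(\kappa_r-\kappa_{r+1})/\ell\rfloor,\qquad 1\le r<\ell.$$
A block of weight $w$, or its vector of gaps $g$, is {\it Rouquier} if
$g_r\ge w-1$ for all $r$, and {\it wide} if $2g_r\ge w-1$ for all $r$. For each
$g$ there is a {\it standard} core with these gaps, the one with
$\kappa_r-\kappa_{r+1}=\ell g_r+1$ for all $r$.

\subsection{Symmetric functions}
Write $\se_k$, $\sh_k$ for the elementary and complete symmetric functions, and
$E(z)=\sum\se_kz^k$. For any finite sequence of integers $\alpha$ put
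$s_\alpha=\det(\sh_{\alpha_i-i+j})$. This is zero or, up to sign, a Schur
function, and
\begin{equation}
\label{eq-swap}
s_{(a,b,\alpha)}=-s_{(b-1,a+1,\alpha)}.
\end{equation}

The ring homomorphism $E(z)\mapsto E(z)(1+tz)$ sends $s_\alpha$ to
$\sum_kt^ks_{\alpha/(k)}$. Let $D_t$ be the ring homomorphism
$E(z)\mapsto E(z)/(1-tz)$. Bernstein's formula \cite[I.5, Ex.~29]{Mac} is
\begin{equation}
\label{eq-bern1}
\sum_{a\in\Z}(-y)^as_{(a,\alpha)}=\frac{D_{1/y}\,s_\alpha}{E(y)}.
\end{equation}
Using it twice, we get
\begin{equation}
\label{eq-bern2}
\sum_{a,b\in\Z}(-y_1)^a(-y_2)^bs_{(a,b,\alpha)}
=\Bigl(1-\frac{y_2}{y_1}\Bigr)\frac{D_{1/y_1}D_{1/y_2}\,s_\alpha}{E(y_1)E(y_2)}.
\end{equation}
For a given value of $a+b$ only finitely many terms are non-zero.

Let $\Lambda=\bigoplus\Lambda_w$ be the ring of symmetric functions in $\ell$
alphabets $X_1,\dots,X_\ell$, with coefficients in $\Z[v,v^{-1}]$. We identify a
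tuple $\lambda$ with $\prod_rs_{\lambda^r}(X_r)$, and write
$\langle x,\lambda\rangle$ for the coefficient of $\lambda$ in $x\in\Lambda$.
Let $E_r(z)$ be the series $E(z)$ for the alphabet $X_r$, set $E_{\ell+1}=1$,
and put
$$Y_r(z)=\frac{E_r(z)}{E_{r+1}(-vz)}.$$
Write $s_\alpha(Y_r)$ for the image of $s_\alpha$ under $E(z)\mapsto Y_r(z)$,
and for a tuple $\nu$ put
$$S_\nu=\prod_rs_{\nu^r}(Y_r).$$
In terms of Littlewood--Richardson coefficients,
\begin{equation}
\label{eq-LR}
\langle S_\nu,\lambda\rangle=\sum\prod_{r=1}^{\ell}
v^{|\beta^r|}\,c^{\nu^r}_{\alpha^r,\beta^r}\,c^{\lambda^r}_{(\beta^{r-1})',\alpha^r},
\end{equation}
the sum being over partitions $\alpha^r,\beta^r$ with
$\beta^0=\beta^\ell=\emptyset$.

The coefficients of the $Y_r(z)$ are free polynomial generators of $\Lambda$.
Let $x\mapsto x^*$ be the ring involution which fixes them and sends $v$ to
$v^{-1}$.

\section{What we need to know about the Fock space}
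\label{sec-fock}

The Fock space $\Fock$ is the free $\Z[v,v^{-1}]$-module on the set of
partitions. We identify the span of any block of weight $w$ with $\Lambda_w$.
Let $\Lat$ be the $\Z[v]$-span of the partitions, or of the tuples. Note that
$S_\nu\equiv\nu$ modulo $v\Lat$.

The quantum group $U_v(\slh)$ acts on $\Fock$ as follows \cite{LLT}. Fix
$i\in\Z/\ell$. A {\it cell} is a pair $\{x-1,x\}$ with $x\equiv i$. It is a
{\it left cell} of $\lambda$ if of the two only $x-1$ is a bead, and a
{\it right cell} if only $x$ is. Cells with larger $x$ are said to be above
those with smaller $x$. Then $f_i^{(n)}\lambda$ is the sum, over sets $T$ of $n$
left cells, of the partition got by moving their beads to the right, multiplied
by $v$ to the power
\begin{equation}
\label{eq-f}
\sum_{c\in T}\bigl(\#\{\text{left cells above $c$, not in $T$}\}
-\#\{\text{right cells above $c$}\}\bigr).
\end{equation}
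Likewise $e_i^{(n)}$ moves the beads of a set $T$ of $n$ right cells to the
left, with exponent
\begin{equation}
\label{eq-e}
\sum_{c\in T}\bigl(\#\{\text{right cells below $c$, not in $T$}\}
-\#\{\text{left cells below $c$}\}\bigr).
\end{equation}

We will use the following results.

\begin{enumerate}
\item[(F1)] \cite{LT} There is an involution $\br$ of $\Fock$, semilinear for
$v\mapsto v^{-1}$, which preserves the span of each block and commutes with the
$e_i^{(n)}$ and $f_i^{(n)}$. For each $\mu$ there is a unique $\br$-invariant
vector $G(\mu)=\sum d_{\lambda\mu}(v)\lambda$ in $\mu+v\Lat$. These vectors form
the {\it canonical basis}.

\item[(F2)] \cite{A,VV} Let $q$ be a primitive complex $\ell$-th root of unity.
Then $d_{\lambda\mu}(1)$ is the decomposition number
$[\Delta(\lambda'):L(\mu')]$ of the $q$-Schur algebra. If $\mu$ is
$\ell$-regular it is also the decomposition number $[S^\lambda:D^\mu]$ of the
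Hecke algebra.

\item[(F3)] \cite{LM,CT} In a Rouquier block, $G(\nu)=S_\nu$ for all $\nu$. So
on such a block $\br$ is the involution $*$.

\item[(F4)] \cite{KMS,LLT2,LT} Let $V_k\lambda=\sum(-v)^{-\mathrm{spin}(\mu/\lambda)}\mu$,
summed over horizontal strips $\mu/\lambda$ of $k$ ribbons of size $\ell$. Then
$V_k$ commutes with the $e_i$ and $f_i$. Here $\mu$ is got by adding a
horizontal strip to each $\lambda^r$, with $k$ boxes in all. Adding a ribbon
moves a bead up by $\ell$, and the spin is the total number of beads jumped
over.
\end{enumerate}

\section{Reflections}
\label{sec-reflect}

For $w\le2$ every wide block is a Rouquier block. So from now on we fix
$w\ge3$; the gaps of a wide block are then positive.

\subsection{Three operators}
Fix $1\le r<\ell$ and an integer $m>w/2$. Given a tuple $\lambda$ of size at
most $w$, let $A$ be the bead set of charge $m$ and shape $\lambda^r$, and $B$
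the bead set of charge $0$ and shape $\lambda^{r+1}$. By lemma \ref{lem-beads},
$|B\setminus A|\le1$. If $|B\setminus A|=1$ we say that $\lambda$ is
{\it inverted at $(r,m)$}. Its {\it reduction} $\lambda^{(r,m)}$ is then the
tuple got by replacing $\lambda^r$ and $\lambda^{r+1}$ by the shapes of
$A\cup B$ and $A\cap B$. Reduction lowers the size by $m+1$.

Conversely, let $\gamma$ have size at most $w-m-1$, and let $U$, $L$ be the bead
sets of charges $m+1$, $-1$ and shapes $\gamma^r$, $\gamma^{r+1}$. Then
$L\subset U$, and we can write
$$U\setminus L=\{x_1>\dots>x_{m+2}\}.$$
The tuples with reduction $\gamma$ are $\gamma[1],\dots,\gamma[m+2]$, where
$\gamma[j]$ has $A=U\setminus\{x_j\}$ and $B=L\cup\{x_j\}$.

Define linear operators $I=I_{r,m}$, $J=J_{r,m}$ and $\Theta=\Theta_{r,m}$ by
\begin{gather*}
I\gamma[j]=v^{1-j}\gamma,\qquad J\gamma=\sum_{j}v^{j-1}\gamma[j],\\
\Theta\gamma[j]=-v\,\gamma[j]+(1-v^2)\sum_{k>j}v^{k-j-1}\gamma[k],
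\end{gather*}
and by $I\lambda=0$, $\Theta\lambda=\lambda$ if $\lambda$ is not inverted at
$(r,m)$. Also put
$$\Theta'=\Theta+(v-v^{-1})JI.$$
Both $J$ and $\Theta$ preserve $\Lat$, and modulo $v\Lat$ we have
\begin{equation}
\label{eq-modv}
J\gamma\equiv\gamma[1],\qquad\Theta\gamma[j]\equiv\gamma[j+1]\quad(j\le m+1).
\end{equation}

\subsection{Moving between blocks}
Suppose a core has $\kappa_r-\kappa_t=\ell m+1$ with $m\ge1$, and let $i$ be the
residue of $\kappa_r$. Number the cells for $i$ so that cell $x$ is
$\{\kappa_t+\ell x,\kappa_t+\ell x+1\}$. A tuple $\lambda$ then occupies the
right hand positions of the cells in the bead set $A$ of charge $m$ and shape
$\lambda^r$. It occupies the left hand positions of the cells in the bead set
$B$ of charge $0$ and shape $\lambda^t$.

Replacing $\kappa_r,\kappa_t$ by $\kappa_r-1,\kappa_t+1$ gives another core,
whose fronts are in the same order. We call this a {\it step of type $(r,t,m)$}.
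For the new core the same tuple has $A$ on the left and $B$ on the right.

\begin{lemma}
\label{lem-scopes}
Given two wide blocks of weight $w$ with the same gaps, there is a product of
divided powers of the $e_i$ and $f_i$ which maps the first to the second and is
the identity of $\Lambda_w$.
\end{lemma}
\begin{proof}
The points $(\kappa_1/\ell,\dots,\kappa_\ell/\ell)$, taken modulo
$(1,\dots,1)$, are the barycentres of the dominant alcoves of type $A_{\ell-1}$.
A step of type $(r,t,m)$ passes to the adjacent alcove across the wall
$x_r-x_t=m$. The alcoves with gaps $g$ fill the convex region
$g_r<x_r-x_{r+1}<g_r+1$, so any two of them are joined by a gallery inside it.
A wall which meets this region has $t\ge r+2$ and $m>g_r+g_{r+1}\ge w-1$. For
such a step $B\subseteq A$ for every tuple of size $w$, by lemma
\ref{lem-beads}. So $e_i^{(m)}$ is the identity of $\Lambda_w$, and so is
$f_i^{(m)}$ in the opposite direction.
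\end{proof}

Hence the involution which $\br$ induces on $\Lambda_w$ depends only on the gaps
$g$ of the wide block. We denote it $\br_g$.

\begin{lemma}
\label{lem-step}
Consider a step of type $(r,r+1,m)$ with $m>w/2$, from a core with positive
gaps. On a block of weight at most $w$ with this core,
$$f_i=I,\qquad e_i^{(m)}=\Theta+vJI,$$
and on the target block of $f_i$ we have $e_i^{(m+1)}=J$. The target block has
fronts $\kappa_r+\ell$, $\kappa_{r+1}-\ell$ in place of $\kappa_r$,
$\kappa_{r+1}$.
\end{lemma}
\begin{proof}
A tuple which is not inverted has $m$ right cells and no left cell, so it is
killed by $f_i$ and fixed by $e_i^{(m)}$. The tuple $\gamma[j]$ has the left
cell $x_j$ and the right cells $x_k$, $k\ne j$. By \eqref{eq-f},
$f_i\gamma[j]=v^{1-j}\gamma$, and by \eqref{eq-e}
\begin{gather*}
e_i^{(m+1)}\gamma=\sum_kv^{k-1}\gamma[k],\\
e_i^{(m)}\gamma[j]=\sum_{k<j}v^{k-j+1}\gamma[k]+\sum_{k>j}v^{k-j-1}\gamma[k].
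\end{gather*}
The last expression is $(\Theta+vJI)\gamma[j]$.
\end{proof}

\begin{lemma}
\label{lem-bar}
Let $g$ be wide, suppose $m=g_r+1\le w-1$, and let $g^+$ be obtained from $g$ by
replacing $g_r$ with $m$. Then for $x\in\Lambda_w$ and $c\in\Lambda_{w-m-1}$,
$$(Ix)^*=I\br_{g^+}x,\qquad\br_gJc=Jc^*,\qquad\br_g\Theta x=\Theta'\br_{g^+}x.$$
In particular, if $x$ is fixed by $\br_{g^+}$ and
\begin{equation}
\label{eq-corr}
c-c^*=(v-v^{-1})Ix,
\end{equation}
then $\Theta x+Jc$ is fixed by $\br_g$.
\end{lemma}
\begin{proof}
The standard core with gaps $g^+$ admits a step of type $(r,r+1,m)$, which leads
to a core with gaps $g$. The target block of $f_i$ has weight
$w-m-1\le(w-3)/2$, and all its gaps are at least $(w-3)/2$. So it is a Rouquier
block. The three identities now follow from (F1), (F3) and lemma
\ref{lem-step}, and the last statement follows from them.
\end{proof}

Different values of $r$ do not interfere with each other. For $g$ wide, let
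$\Par_r$ be the set of tuples of size $w$ with
$(\lambda^r)'_1+\lambda^{r+1}_1\ge g_r+2$.

\begin{lemma}
\label{lem-disjoint}
The sets $\Par_r$ are disjoint. If $m>g_r$, the images of $J_{r,m}$ and
$\Theta_{r,m}-1$ in $\Lambda_w$ lie in the span of $\Par_r$, and $I_{r,m}$ and
$\Theta_{r,m}-1$ kill every tuple outside $\Par_r$.
\end{lemma}
\begin{proof}
For $r<t$ we have
$(\lambda^r)'_1+\lambda^{r+1}_1+(\lambda^t)'_1+\lambda^{t+1}_1\le w+1$, whereas
$g_r+g_t+4\ge w+3$. This proves the first statement. The rest holds because a
tuple inverted at $(r,m)$ lies in $\Par_r$, by lemma \ref{lem-beads}.
\end{proof}

\section{The vertex operator}
\label{sec-vertex}

In this section $r$ is fixed, and we drop it from $I$, $J$ and $\Theta$. For
$w/2<m<n\le w-1$ put
$$K_m=I_m\Theta_{m+1}\cdots\Theta_{w-1},\qquad
\Psi_{m,n}=I_m\Theta_{m+1}\cdots\Theta_{n-1}J_n.$$
These are the operators one meets on iterating lemma \ref{lem-bar}. We compute
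them.

Let $R_r\colon\Lambda\to\Lambda[u^{-1}]$ be the homomorphism of
$\Z[v,v^{-1}]$-algebras given by
$$E_r(z)\mapsto\frac{E_r(z)}{1-z/(vu)},\qquad
E_{r+1}(z)\mapsto E_{r+1}(z)(1+z/u),$$
the other $E_t(z)$ being fixed. On the second set of generators this reads
\begin{equation}
\label{eq-RY}
Y_r(z)\mapsto\frac{Y_r(z)}{(1-z/(vu))(1-vz/u)},\qquad
Y_{r\pm1}(z)\mapsto Y_{r\pm1}(z)(1+z/u),
\end{equation}
the other $Y_t(z)$ being fixed. So $R_r$ commutes with $*$, where $u^*=u$.

\begin{prop}
\label{prop-vertex}
If $x\in\Lambda$ has degree at most $w$, then $K_mx$ is the coefficient of
$u^{-m-1}$ in $Y_r(vu)^{-1}R_rx$.
\end{prop}
\begin{proof}
Neither side touches the alphabets other than $X_r$ and $X_{r+1}$, so we may
assume that $\ell=2$ and $r=1$. Define $b_k\in\Lambda_k$ by
$$\sum b_kz^k=\frac1{E_1(-z)E_2(z/v)}.$$
We first show that both sides commute with multiplication by $b_k$, as long as
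the degree stays at most $w$. For the right hand side this holds because $R_1$
fixes $b_k$.

For the left hand side, start at the core with gap $w-1$ and take the steps of
types $(1,2,w-1),\dots,(1,2,m+1)$. By lemma \ref{lem-step}, one and the same
polynomial in the $e_i$ and $f_i$ acts as $K_m$ on all blocks of weight at most
$w$ with this core. It commutes with $V_k$, by (F4). Now consider a core with
gap $d$, and tuples of size at most $d+1$. A bead which moves on runner $1$
jumps over an empty position, and one which moves on runner $2$ jumps over a
bead. So in this range $V_k$ is multiplication by
$\sum_j(-v)^{-j}\sh_{k-j}(X_1)\sh_j(X_2)=b_k$, by Pieri's rule. This applies to
the source of $K_m$. It also applies to the target, where the gap is $m+2$ and
the size at most $w-m-1$. Hence $K_m$ commutes with $b_k$.

As a module over the ring generated by the $b_k$, $\Lambda$ is generated by the
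$s_\alpha(X_1)$. So it is enough to take $x=(\alpha|\emptyset)$. Put
$h=\alpha'_1$, and let $\bar\alpha$ be $\alpha$ without its first column. For
$n>w/2$, the tuple $x$ is inverted at $(1,n)$ exactly when $n<h$. In that case
the element $n-h$ of $B\setminus A$ is negative, and so lies below all of
$A\setminus B$. Thus $x=\gamma[n+2]$, where $\gamma=(\bar\alpha|1^{h-n-1})$, and
$\Theta_nx=-vx$. It follows that $K_mx=0$ if $h\le m$, and that otherwise
\begin{equation}
\label{eq-Kx}
K_mx=(-v)^{h-m-1}v^{-m-1}s_{\bar\alpha}(X_1)\,\se_{h-m-1}(X_2).
\end{equation}

On the other hand, by \eqref{eq-bern1},
$$Y_1(vu)^{-1}R_1x=E_2(-v^2u)\sum_a(-vu)^as_{(a,\alpha)}(X_1).$$
Only the terms with $a\le-m-1$ contribute to the coefficient of $u^{-m-1}$. The
function $s_{(a,\alpha)}$ is non-zero precisely when $a=j-1-\alpha'_j$ for some
$j\ge1$. If $j\ge2$ and $a\le-m-1$ then $\alpha'_2\ge m+2$, which is impossible
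as $|\alpha|\le w$. This leaves $a=-h$, for which
$s_{(-h,\alpha)}=(-1)^hs_{\bar\alpha}$. So the coefficient is zero if $h\le m$,
and otherwise it is
$$v^{-h}(-v^2)^{h-m-1}s_{\bar\alpha}(X_1)\,\se_{h-m-1}(X_2),$$
in agreement with \eqref{eq-Kx}.
\end{proof}

Now let $g$ be wide. Consider Laurent series $c(u)=\sum_{m\le w-1}c_mu^{-m-1}$
with $c_m\in\Lambda_{w-m-1}$. Write $c(u)\sim c'(u)$ if $c_m=c'_m$ for all
$m>g_r$. Multiplication by $Y_r(vu)^{\pm1}$ or $Y_r(u/v)^{\pm1}$ respects this
relation. Put
$$(\Psi c)(u)=\sum_{g_r<m<n\le w-1}(\Psi_{m,n}c_n)\,u^{-m-1}.$$

\begin{prop}
\label{prop-psi}
For every such series,
$$(v-v^{-1})\Psi c\sim\Bigl(1-\frac{Y_r(u/v)}{Y_r(vu)}\Bigr)c.$$
\end{prop}
\begin{proof}
Put $K'_m=I_m\Theta'_{m+1}\cdots\Theta'_{w-1}$. Start from a Rouquier block with
$r$-th gap $w-1$, and lower this gap only. Lemma \ref{lem-bar} shows that
$K'_mx=(K_mx^*)^*$ for $x\in\Lambda_w$. So by proposition \ref{prop-vertex},
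$K'_mx$ is the coefficient of $u^{-m-1}$ in $Y_r(u/v)^{-1}R_rx$.

Changing the factors $\Theta'$ into $\Theta$ one at a time, from the left, gives
$$K'_m-K_m=(v-v^{-1})\sum_{n>m}\Psi_{m,n}K'_n.$$
This is the proposition for the series $c=Y_r(u/v)^{-1}R_rx$.

It remains to see that the $R_rx$ span all series over $\Q(v)$, up to $\sim$.
Let $g_r<m\le w-1$ and $y\in\Lambda_{w-m-1}$, and let $\pi$ be the power sum of
degree $m+1$ in $X_r$. Then $R_r\pi=\pi+(-1)^m(vu)^{-m-1}$. As $y$ has degree
less than $g_r$, we have $\pi R_ry\sim0$. Hence
$$R_r(\pi y)\sim(-1)^m(vu)^{-m-1}R_ry.$$
Up to a unit this is $yu^{-m-1}$ plus lower powers of $u$, and the claim follows
by descending induction on $m$.
\end{proof}

\section{The canonical basis of a wide block}
\label{sec-main}

Fix a wide block of weight $w$ and gaps $g$, and a tuple $\mu$ in it. We attach
a label to $\mu$.

If $\mu$ lies in none of the sets $\Par_r$, it is {\it of the first kind, with
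label $\nu=\mu$}. Otherwise $\mu\in\Par_r$ for a unique $r$. Starting from
$\mu$, do the following for $m=g_r+1,\dots,w-1$ in turn.
\begin{enumerate}
\item[(i)] If the current tuple is not inverted at $(r,m)$, leave it alone.
\item[(ii)] If it is $\gamma[j]$ with $j\ge2$, replace it by $\gamma[j-1]$.
\item[(iii)] If it is $\gamma[1]$, stop. Then $\mu$ is {\it of the second kind,
with label $(r,m,\gamma)$}.
\end{enumerate}
If we never stop, $\mu$ is {\it of the first kind}, and its label $\nu$ is the
final tuple.

Next we define an element $x_\mu\in\Lambda_w$ and Laurent series $P_r(u)$, for
$1\le r<\ell$. If $\mu$ is of the first kind with label $\nu$, put $x_\mu=S_\nu$
and, for every $r$,
\begin{multline*}
P_r(u)=\sum_{a\ge b}\ \sum_{k,k'\ge0}(-1)^{a+b}\,v^{a-b+1}\,u^{a+b-k-k'}\\
\times s_{\nu^{r-1}/(k)}(Y_{r-1})\;s_{(a,b,\nu^r)}(Y_r)\;
s_{\nu^{r+1}/(k')}(Y_{r+1})\prod_{|t-r|>1}s_{\nu^t}(Y_t).
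\end{multline*}
Here $a,b\in\Z$, and $\nu^0=\emptyset$. If $\mu$ is of the second kind with
label $(r,n,\gamma)$, put
$$x_\mu=0,\qquad P_r(u)=u^{-n-1}S_\gamma,\qquad P_t(u)=0\quad(t\ne r).$$
In both cases define $c_{r,m}\in\Lambda_{w-m-1}$ by
$$\sum_mc_{r,m}u^{-m-1}=Y_r(vu)P_r(u).$$

\begin{thm}
\label{thm-main}
Write $\Theta_r^{<m}=\Theta_{r,g_r+1}\cdots\Theta_{r,m-1}$, an empty product
being $1$. Then
$$G(\mu)=\Theta_{\ell-1}^{<w}\cdots\Theta_1^{<w}\,x_\mu
+\sum_{r=1}^{\ell-1}\ \sum_{m=g_r+1}^{w-1}\Theta_r^{<m}J_{r,m}\,c_{r,m}.$$
\end{thm}

\begin{thm}
\label{thm-numbers}
Let $\lambda$ be a tuple in the same block. Let $(r,m_1),\dots,(r,m_N)$, with
$m_1<\dots<m_N$, be the pairs with $m>g_r$ at which $\lambda$ is inverted; they
all have the same $r$. Then the decomposition number of (F2) is
$$d_{\lambda\mu}(1)=(-1)^N\langle x_\mu,\lambda\rangle
+\sum_{k=1}^N(-1)^{k-1}\bigl\langle c_{r,m_k},\lambda^{(r,m_k)}\bigr\rangle,$$
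the right hand side being evaluated at $v=1$.
\end{thm}

Each term on the right is given by Pieri's rule and \eqref{eq-LR}. We prove the
two theorems together.

\medskip
Step 1: For each $r$, the series $c=Y_r(vu)P_r(u)$ satisfies
\begin{equation}
\label{eq-RH}
Y_r(u/v)\,c-Y_r(vu)\,c^*=(v-v^{-1})R_rx_\mu.
\end{equation}
Indeed, the left hand side is $Y_r(u/v)Y_r(vu)(P_r-P_r^*)$. For $\mu$ of the
second kind, both sides are zero. For $\mu$ of the first kind, the substitution
$(a,b)\mapsto(b-1,a+1)$ changes the sign of $a-b+1$ and, by \eqref{eq-swap}, of
$s_{(a,b,\nu^r)}$. So $P_r-P_r^*$ is the sum which defines $P_r$, extended over
all $a,b\in\Z$. By \eqref{eq-bern2} with $y_1=vu$ and $y_2=u/v$, together with
\eqref{eq-RY}, this sum is
$$\frac{v(1-v^{-2})\,R_rS_\nu}{Y_r(vu)Y_r(u/v)}.$$

Step 2: Fix $r$ with $g_r<w-1$. Define $z_{w-1}=x_\mu$, and
$$z_{m-1}=\Theta_{r,m}z_m+J_{r,m}c_{r,m},\qquad m=w-1,\dots,g_r+1.$$
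We claim that for these $m$
\begin{equation}
\label{eq-step2}
c_{r,m}-c_{r,m}^*=(v-v^{-1})I_{r,m}z_m.
\end{equation}
We have $I_{r,m}z_m=K_mx_\mu+\sum_{n>m}\Psi_{m,n}c_{r,n}$. By propositions
\ref{prop-vertex} and \ref{prop-psi}, the right hand side of \eqref{eq-step2} is
therefore the coefficient of $u^{-m-1}$ in
$$\frac{(v-v^{-1})R_rx_\mu}{Y_r(vu)}+c-\frac{Y_r(u/v)}{Y_r(vu)}\,c.$$
By \eqref{eq-RH} this series is $c-c^*$.

Step 3: The right hand side $G$ of theorem \ref{thm-main} is fixed by $\br_g$.
To see this, start with the gaps $\max(g_r,w-1)$ and the vector $y=x_\mu$, which
is bar invariant by (F3). For $r=1,\dots,\ell-1$ in turn, and for
$m=w-1,\dots,g_r+1$ in turn, lower the $r$-th gap from $m$ to $m-1$ and replace
$y$ by $\Theta_{r,m}y+J_{r,m}c_{r,m}$. By lemma \ref{lem-disjoint} the final
vector is $G$. By the same lemma, just before the move $(r,m)$ the vector $y$
differs from the $z_m$ of step 2 by a combination of tuples in the sets $\Par_t$
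with $t<r$. These are killed by $I_{r,m}$. So \eqref{eq-step2} is the hypothesis
\eqref{eq-corr}, and lemma \ref{lem-bar} shows that every move preserves bar
invariance.

Step 4: We have $G\in\mu+v\Lat$. If $\mu$ is of the first kind, every $c_{r,m}$
is in $v\Lat$, since $a-b+1\ge1$. So modulo $v\Lat$ we have
$G\equiv\Theta_{\ell-1}^{<w}\cdots\Theta_1^{<w}\nu$. If $\mu$ is of the second
kind with label $(r,n,\gamma)$, then $c_{r,m}=v^{n-m}\se_{n-m}(Y_r)S_\gamma$,
and so $G\equiv\Theta_r^{<n}J_{r,n}\gamma$. In both cases \eqref{eq-modv} and
lemma \ref{lem-disjoint} show that these operators retrace, backwards, the
procedure which defined the label. Hence $G\equiv\mu$.

By (F1), steps 3 and 4 prove theorem \ref{thm-main}. Now put $v=1$. Then
$\Theta_{r,m}$ multiplies the tuples inverted at $(r,m)$ by $-1$ and fixes the
others, and $J_{r,m}\gamma$ is the sum of the tuples with reduction $\gamma$.
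This gives theorem \ref{thm-numbers}. \qed

\section{Examples}
\label{sec-examples}

\subsection{}
Take $\ell=2$, $w=3$ and the core $(1)$, so that $g_1=1$. Only $m=2$ occurs. The
inverted tuples are
$$\emptyset[1]=(\emptyset|3),\quad\emptyset[2]=(1|2),\quad
\emptyset[3]=(1^2|1),\quad\emptyset[4]=(1^3|\emptyset).$$
The partition $\mu=(5,2)$ is the tuple $(21|\emptyset)$. It is of the first
kind, and is its own label. We have
$$x_\mu=(21|\emptyset)+v(2|1)+v^2(1|1^2)+v^3(\emptyset|21)
+v^2\emptyset[2]+v\,\emptyset[3].$$
The only contribution to $c_{1,2}$ comes from $s_{(-1,-2,2,1)}=-1$, so
$c_{1,2}=v^2$. Since
$$\Theta\bigl(v^2\emptyset[2]+v\,\emptyset[3]\bigr)+v^2J\emptyset
=v^2\emptyset[1]+v\,\emptyset[4],$$
we find, on returning to partitions,
$$G(5,2)=(5,2)+v(5,1^2)+v^2(4,2,1)+v(3,2,1^2)+v^2(3,1^4)+v^3(2^2,1^3).$$

\subsection{}
Take $\ell=2$, $w\ge5$ and $g_1=w-3$. The tuple $\mu=(1\,|\,w-1)$ is of the
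first kind, with label $(\emptyset|w)$. One finds $c_{1,w-1}=v$ and
$c_{1,w-2}=v\,(\emptyset|1)$. In theorem \ref{thm-numbers} the terms cancel for
$\lambda=(\emptyset|w)$ and $\lambda=(1^w|\emptyset)$. What remains is that
$d_{\lambda\mu}(1)=1$ for
$$\lambda=(1^j\,|\,w-j),\quad1\le j\le w-1,\qquad\text{and}\qquad
\lambda=(1^j\,|\,w-j-1,1),\quad0\le j\le w-2,$$
and that $d_{\lambda\mu}(1)=0$ otherwise.

\section{What survives in characteristic $p$}
\label{sec-p}

The vectors of the second kind can also be produced without any subtraction. The
monomials which do this are modelled on those used for the Rouquier blocks in
\cite{LM,CT}.

\begin{prop}
\label{prop-monomial}
Consider a wide block of weight $w$ and gaps $g$. Let $g_r<m<w$, and let
$\gamma$ be a tuple of size $w-m-1$. Put $k=m-g_r-1$, $\alpha=\gamma^r$ and
$\beta=\gamma^{r+1}$. Let $\mu$ be the tuple with $\mu^t=\gamma^t$ for
$t\ne r,r+1$, and
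\begin{align*}
\mu^r&=(\alpha_1+2,\dots,\alpha_k+2,\alpha_{k+2},\alpha_{k+3},\dots),\\
\mu^{r+1}&=(\alpha_{k+1}+m-2k+1,\beta_1,\beta_2,\dots).
\end{align*}
Then
\begin{enumerate}
\item[(i)] $\mu$ is the tuple of the second kind with label $(r,m,\gamma)$.
\item[(ii)] There is a product $M$ of divided powers of the $e_i$ and $f_i$ such
that $G(\mu)=MG(\gamma)$, where $\gamma$ is regarded as a partition in a
suitable Rouquier block.
\end{enumerate}
\end{prop}
\begin{proof}
Write $|\gamma|$ for the size of $\gamma$. Then $k+|\gamma|=w-g_r-2\le g_r-1$,
and so $m-2k\ge|\gamma|+2$.

(i) For $0\le j\le k$ let $\mu(j)$ be given by the same formulas as $\mu$, with
$j$ in place of $k$. Then $\mu(0)$ is the tuple $\gamma[1]$ for the pair
$(r,m)$. Let $j\ge1$, and form the bead sets $A$, $B$ of $\mu(j-1)$ for the pair
$(r,m-j)$. The largest element of $B$ is $\alpha_j+m-2j+2$, and it is not in
$A$. The next element of $A$ below it is $\alpha_{j+1}+m-2j$, which exceeds all
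the other elements of $B$. Exchanging these two gives $\mu(j)$. So the labelling
procedure leads from $\mu(k)$ to $\mu(0)$, and stops there.

(ii) By lemma \ref{lem-scopes} we may suppose that the core is standard. Put
$\gamma$ in the block with fronts $\kappa_r+\ell$, $\kappa_{r+1}-\ell$ in place
of $\kappa_r$, $\kappa_{r+1}$. Its gaps are at least $(w-3)/2\ge|\gamma|$, so it
is a Rouquier block.

Cut $\Z$ into rows of $\ell$ consecutive integers, each beginning on runner $r$.
A row meets the runners in the order $r,r-1,\dots,1,\ell,\dots,r+1$. Let $Z_t$
be the set of rows in which $\gamma$ has a bead on runner $t$, and put $U=Z_r$,
$L=Z_{r+1}$. By lemma \ref{lem-beads},
$$Z_t\supseteq U\supseteq L\supseteq Z_{t'}\qquad\text{for $t<r$ and $t'>r+1$.}$$
The charges of $U$ and $L$ differ by $g_r+3$, and so
\begin{equation}
\label{eq-far}
y-x\ge g_r+4-|\gamma|\ge k+5\qquad\text{if $x\in L$ and $y\notin U$.}
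\end{equation}

Two neighbouring runners with nested bead sets are interchanged, with
coefficient $1$, by a divided power which depends only on their charges. We
define $M$ in four stages. First use such interchanges to carry $U$ to the right
until it is next to $L$. Second, apply the $f_i^{(k+1)}$ which moves beads from
$U$ to $L$; this replaces $U,L$ by $U\setminus S,L\cup S$, where $S$ runs over
the $(k+1)$-element subsets of $U\setminus L$. Third, carry $U\setminus S$ back,
which is possible as it lies between $L$ and $U$. Last, apply the $f_i^{(k)}$
which moves beads from the end of a row to the beginning of the next. The
monomial $M$ does not depend on $\gamma$.

We compute the exponent of $v$ in each term of $M\gamma$. Let $\sigma(x)$ and
$\tau(x)$ be the numbers of elements larger than $x$ in $S$ and in
$U\setminus(L\cup S)$ respectively. The second stage contributes
$\sum_{x\in S}\tau(x)$. In the last stage the left cells are indexed by the
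$x\in L\cup S$ with $x+1\notin U\setminus S$. Above such a cell, the number of
left cells minus the number of right cells is $\sigma(x)-\tau(x)$. So a set $T$
of $k$ left cells contributes $\sum_{x\in T}(\sigma(x)-\tau(x))-\binom k2$.

Split $S$ into maximal intervals $[a,b]$. By \eqref{eq-far}, a left cell in $L$
must be $a-1$ for one of these, and then $b+1\in U$, so that $b$ is not a left
cell. We can therefore define an injection $\phi$ from left cells to $S$, by
$\phi(x)=x+1$ if $x\in[a-1,b-1]$ for an interval with $a-1\in L$, and
$\phi(x)=x$ otherwise. In the first case $\tau(x)=\tau(\phi x)$ and
$\sigma(x)=\sigma(\phi x)+1$. Let $x_0$ be the element of $S$ which is not in
$\phi(T)$. Since $\sum_{x\in S}\sigma(x)=\binom{k+1}2$, the total exponent is
$$\tau(x_0)+\bigl(k-\sigma(x_0)\bigr)+\#\{x\in T\mid\phi(x)\ne x\}.$$

Each of the three terms is non-negative. They all vanish only if $S$ consists of
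the $k+1$ largest elements of $U\setminus L$, and $T$ of the $k$ largest. By
\eqref{eq-far} these are the largest elements of $U$ and none is adjacent to
$L$, so this choice does occur and has exponent $0$. It produces the tuple
$\mu$.

Thus $M\gamma\in\mu+v\Lat$. As this applies to every tuple of size $w-m-1$, the
bar invariant vector $MG(\gamma)$ lies in $\mu+v\Lat$, and so it is $G(\mu)$.
\end{proof}

Now take the Hecke algebra over a field of characteristic $p>0$, with quantum
characteristic $\ell$. We allow $q=1$ and $\ell=p$, the case of the symmetric
group. Set $v=1$, and for $\ell$-regular $\mu$ let
$$G_p(\mu)=\sum_\lambda[S^\lambda:D^\mu]\,\lambda$$
be the class of the projective cover of $D^\mu$. We recall three facts.
\begin{enumerate}
\item[(P1)] \cite{G} The operators $e_i$ and $f_i$ send each $G_p(\mu)$ to a
non-negative combination of such vectors.
\item[(P2)] \cite[Ch.~6]{Ma} The difference $G_p(\mu)-G(\mu)$ is a non-negative
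combination of the $G(\mu')$ with $\mu'\ne\mu$.
\item[(P3)] \cite{CT2,JLM} In a Rouquier block of weight less than $p$,
$G_p(\gamma)=G(\gamma)$ for all $\ell$-regular $\gamma$. These are the tuples
with $\gamma^\ell=\emptyset$.
\end{enumerate}

\begin{thm}
\label{thm-p}
Let $\mu$ be of the second kind in a wide block of any weight, with label
$(r,m,\gamma)$. Suppose that $\gamma^\ell=\emptyset$ and that $\gamma$ has size
less than $p$. Then $\mu$ is $\ell$-regular, and the decomposition numbers
$[S^\lambda:D^\mu]$ in characteristic $p$ are given by theorem
\ref{thm-numbers}.
\end{thm}
\begin{proof}
By proposition \ref{prop-monomial} and (P3), $G(\mu)=MG_p(\gamma)$. By (P1) this
is a non-negative combination of vectors $G_p(\mu')$. By (P2) and the linear
independence of the canonical basis, only $\mu'=\mu$ can occur, and
$G_p(\mu)=G(\mu)$.
\end{proof}

\begin{rem}
The size of $\gamma$ is at most $(w-3)/2$, so the condition on it is automatic
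if $w\le2p+2$. For the remaining $\ell$-regular $\mu$ in a wide block, (P2)
shows that theorem \ref{thm-numbers} is a lower bound for $[S^\lambda:D^\mu]$.
\end{rem}

\end{document}
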